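# Optimum Unambiguous Discrimination of Typical Linearly Independent Pure States

Claude

*Autonomous unpublished manuscript*

**Abstract.** For $n$ linearly independent pure states with prior probabilities $\gamma_i$, Pang and Wu characterized a non-singular optimum of unambiguous discrimination by coupled determinantal equations, and expressed it through undetermined phases. We determine the optimum explicitly for typical sets of states, drawn from a Gaussian ensemble with general covariance. Two scalar equations give the maximum success probability, the individual success probabilities and a nearly optimum measurement, with an error bound proportional to $(\max_i\gamma_i)^{2/5}$. Interior, boundary and singular optima are covered together. For uniformly random states in dimension $d>n$ the solution is in closed form, and it equals $(1-\sum_i\sqrt{\gamma_i/d})^2$ when all $\gamma_i\ge1/d$. We also show that the known phase formula can miss the typical optimum by a constant. Finally, we prove that no exact formula in radicals exists, even for three equiprobable states.

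## I. INTRODUCTION

Nonorthogonal quantum states cannot be told apart with certainty, and finding the best imperfect measurement is one of the oldest problems of quantum information. Minimum-error discrimination always gives an answer and makes mistakes as rare as possible [1]. Unambiguous discrimination forbids mistakes and admits an inconclusive outcome. It is completely solved for two pure states [2]. For $n$ pure states it is possible exactly when they are linearly independent [3,4], and the optimum is the value of a semidefinite program [5].

The general analytical results are due to Pang and Wu [6]. They showed that a non-singular interior optimum solves $n+1$ coupled equations in the minors of a matrix, and gave a separate system for each face of the boundary. In the interior case they derived the formula $\bar p_{opt}=\|\sum_k\sqrt{\gamma_k}e^{i\theta_k}|\psi_k\rangle\|^2$, leaving the phases undetermined. Bandyopadhyay [7] proved that always

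$$\bar p_{opt}\le\min_{\theta}\Big\|\sum_k\sqrt{\gamma_k}\,e^{i\theta_k}|\psi_k\rangle\Big\|^2, \tag{1}$$

and argued that equality is the generic case. Three states have been analyzed in detail [8,9]. For larger $n$, explicit solutions have required special structure, such as symmetry [5,10].

Random states have been studied for minimum-error discrimination [11] and for the worst-case unambiguous success probability [12]. The closest mathematical results concern semidefinite programs with a constant diagonal and a rotation-invariant random cost, which in our problem means equal priors. Montanari and Sen [13] showed for Gaussian costs that the value approaches the extreme eigenvalue. Esfandiari and Hajiaghayi [14] obtained the correction of order $n^{-2/5}$ and the rank of the optimizer, confirming predictions for spin glasses [15]. Unequal priors break the invariance, and the extreme eigenvalue is then no longer the answer.

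In this article we solve the problem for typical states with unequal priors, up to an error that vanishes with the largest prior. To our knowledge no such solution was known, even for uniformly random states. Our method is to write down a candidate for the optimum point and prove that it is almost feasible. We then construct a dual solution showing that no measurement does appreciably better, however it is adapted to the actual states.

Section II describes the problem and the ensemble. Section III derives the two equations and proves the main theorem. Section IV solves the equations for uniformly random states and gives an example. Section V compares the result with Eq. (1). Section VI treats three states and shows that an exact solution in radicals is impossible.

## II. PROBLEM DESCRIPTION AND THE ENSEMBLE OF STATES

Let $X$ be the Gram matrix of $|\psi_1\rangle,\dots,|\psi_n\rangle$, and let $\gamma_i>0$ be the priors. Write $p_i$ for the probability of identifying the $i$th state, and $\Gamma=\mathrm{diag}(p_1,\dots,p_n)$. An unambiguous measurement realizing the point $\boldsymbol p$ exists if and only if [4,6]

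$$X-\Gamma\ge0,\qquad\Gamma\ge0. \tag{2}$$

Its conclusive elements are $p_i|\widetilde\psi_i\rangle\langle\widetilde\psi_i|$, where $\{|\widetilde\psi_i\rangle\}$ is the dual basis. We call such points *feasible*. The average $\bar p=\sum_i\gamma_ip_i$ is maximized at a unique feasible point $\boldsymbol p^{opt}$ [8], called *singular* if $X-\Gamma^{opt}$ has a degenerate zero eigenvalue. By duality [5],

$$\bar p_{opt}=\min\{\operatorname{tr}XZ:\ Z\ge0,\ Z_{ii}\ge\gamma_i\}, \tag{3}$$

and every minimizer satisfies $(X-\Gamma^{opt})Z=0$.

The *generalized equal-probability measurement* (GEPM) of Ref. [6] with weights $w_i\ge0$ is the largest feasible multiple of $\boldsymbol w$. Equal weights give the equal-probability measurement (EPM), which succeeds with probability $\lambda_{\min}(X)$.

We now specify what "typical" means. A vector or matrix is *standard Gaussian* if its entries are independent circular complex Gaussians of variance 1. Fix a density matrix $\rho=\mathrm{diag}(\rho_1,\dots,\rho_d)>0$ with $d>n$. Let $\Xi$ be a $d\times n$ standard Gaussian matrix, and put

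$$G=\rho^{1/2}\Xi,\qquad W=G^\dagger G,\qquad\ell_i=W_{ii}.$$

The states are the normalized columns of $G$. For $\rho=I/d$ they are independent and uniformly (Haar) distributed. The priors are fixed before the states are drawn, and the measurement may depend on the states. The first condition in (2) becomes

$$W\ge\mathrm{diag}(\ell_ip_i). \tag{4}$$

We use the following notation throughout.

- $\kappa=\max_i\gamma_i\ge1/n$ and $\varepsilon=\kappa^{2/5}$.
- $\Lambda\ge1$ is any number with $n\|\rho\|\le\Lambda$. Thus $\operatorname{tr}\rho^2\le\|\rho\|\le\Lambda\kappa$. For Haar states we take $\Lambda=1$.
- $C$ and the constants in $O(\cdot)$ depend only on $\Lambda$.
- $\|\cdot\|$ is the operator or Euclidean norm, $\|\cdot\|_F$ is the Frobenius norm, and $\|\cdot\|_{L^q}$ is the norm of a random variable.

Three standard facts will be needed. First, a standard Gaussian vector $y$ satisfies

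$$\mathbb E\big[\overline{y^\dagger Ay}\;y^\dagger A'y\big]=\overline{\operatorname{tr}A}\operatorname{tr}A'+\operatorname{tr}A^\dagger A'. \tag{5}$$

Second, $\ell_i$ is a sum of independent exponential variables with means $\rho_j$. Rosenthal's inequality gives $\mathbb E|\ell_i-1|^{10}\le C(\operatorname{tr}\rho^2)^5\le Cn^{-5}$. Summing over $i$,

$$\omega:=\max_i|\ell_i-1|\quad\text{satisfies}\quad\|\omega\|_{L^{10}}\le Cn^{-2/5}\le C\varepsilon. \tag{6}$$

Third, Chevet's inequality and Gaussian concentration [16] give

$$\Pr\big(\|G\|>\sqrt2(1+\sqrt\Lambda)+u\big)\le e^{-nu^2/\Lambda}\qquad(u>0). \tag{7}$$

## III. DETERMINATION OF THE OPTIMUM STRATEGY

### A. General equations

For $s,\nu>0$ define

$$B=s\rho(I+s\rho)^{-1},\qquad x_i=\max(1,\nu\sqrt{\gamma_i}).$$

The equations that determine the optimum are

$$\operatorname{tr}B=\sum_ix_i,\qquad\operatorname{tr}B^2=\frac{(\sum_ix_i)^2}{\sum_ix_i^2}. \tag{8}$$

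*Lemma 1.* Equations (8) have exactly one solution $(s,\nu)$, and it has $\nu>\kappa^{-1/2}$.

*Proof.* As long as $\sum x_i<d$, the first equation determines $s$ as a continuous function of $\nu$. For $\nu\le\kappa^{-1/2}$ all $x_i=1$. The second equation then fails, because $\operatorname{tr}B^2<\operatorname{tr}B=n$.

As $\nu$ increases further and $\sum x_i$ approaches $d$, the quantity $\operatorname{tr}B^2$ increases strictly to $d>n$. The right side of the second equation starts at $n$ and does not increase. Indeed, if $k$ of the $x_i$ equal 1 and $\sum'$ runs over the others, the derivative of its logarithm with respect to $\log\nu$ is

$$\frac{2\sum'x_i}{k+\sum'x_i}-\frac{2\sum'x_i^2}{k+\sum'x_i^2}\le0.$$

Hence the two sides meet exactly once. ∎

With this solution, our candidate for the optimum is

$$t=\operatorname{tr}\rho(I+s\rho)^{-1},\qquad p_i^*=t\Big(1-\frac1{x_i}\Big),\qquad\bar p^*=\sum_i\gamma_ip_i^*. \tag{9}$$

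We also define

$$N=\sum_i\max(\gamma_i,\nu^{-2}),\qquad b_i=\frac{x_i}{\|\boldsymbol x\|},\qquad\beta=\sum_ib_i,\qquad\mathcal E=\operatorname{tr}\rho(I-B)^2.$$

Then $N\ge1$ and $Nb_i^2\ge\gamma_i$, with equality whenever $p_i^*>0$. By Lemma 1, $\max b_i^2=\kappa/N\le\kappa$. Since $1=\sum b_i^2\le\beta\max b_i$, Eq. (8) gives

$$\operatorname{tr}B^2=\beta^2\ge1/\kappa. \tag{10}$$

Using (8) and $B/s=\rho(I-B)$, we also find

$$\frac{\bar p^*}{N}=\sum_ib_i^2p_i^*=t\Big(1-\frac{\operatorname{tr}B^2}{\operatorname{tr}B}\Big)=\frac{\operatorname{tr}(B-B^2)}{s}=\mathcal E. \tag{11}$$

### B. Two lemmas

The first lemma will show that $\boldsymbol p^*$ is almost feasible. The spectral edge appearing in it is the one predicted by free probability [17]. We need an error of order $n^{-1/2}$ that is uniform in $\Gamma$, and obtain it from a barrier potential of the kind developed in Ref. [18].

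*Lemma 2.* Let $\Gamma$ be a fixed real diagonal matrix, let $a>\max_i\Gamma_{ii}$, and put $\sigma=\operatorname{tr}(aI-\Gamma)^{-1}$. Then

$$\lambda_{\min}(W-\Gamma)\ge\operatorname{tr}\rho(I+\sigma\rho)^{-1}-a-\eta,$$

where $\eta\ge0$ is a function of $G$ with $\|\eta\|_{L^2}\le6\sqrt{\operatorname{tr}\rho^2}$.

*Proof.* Let $y_j^\dagger$ be the rows of $\Xi$. For $0\le j\le d$ define

$$H_j=-\Gamma+\sum_{i\le j}\rho_iy_iy_i^\dagger,\qquad\theta_j=\sum_{i>j}c_i^2,\qquad\text{where }c_i=\frac{\rho_i}{1+\sigma\rho_i},$$

$$F_j=\sup_{\lambda<\lambda_{\min}(H_j)}\big[\lambda-\theta_j\operatorname{tr}(H_j-\lambda I)^{-1}\big].$$

Then $F_d=\lambda_{\min}(W-\Gamma)$. The choice $\lambda=-a$ gives $F_0\ge-a-\theta_0\sigma$.

Fix $j\ge1$. The supremum defining $F_{j-1}$ is attained at a point $\lambda$ where $R=(H_{j-1}-\lambda I)^{-1}$ satisfies $\theta_{j-1}\operatorname{tr}R^2=1$. In particular $\|R\|\le\theta_{j-1}^{-1/2}$. The same $\lambda$ is admissible for $F_j$. Put $R'=(H_j-\lambda I)^{-1}$ and $\phi(v)=\rho_j/(1+\rho_jv)$. The Sherman–Morrison formula gives

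$$\operatorname{tr}R-\operatorname{tr}R'=y_j^\dagger R^2y_j\;\phi(y_j^\dagger Ry_j)\le\|R\|.$$

Therefore, with $A=\theta_{j-1}y_j^\dagger R^2y_j$,

$$F_j-F_{j-1}\ge\theta_{j-1}(\operatorname{tr}R-\operatorname{tr}R')+c_j^2\operatorname{tr}R'\ge A\,\phi(y_j^\dagger Ry_j)+c_j^2(\operatorname{tr}R-\|R\|).$$

Condition on $y_1,\dots,y_{j-1}$. By (5),

$$\mathbb EA=1,\qquad\mathbb EA^2\le2,\qquad\mathbb E[A\,y_j^\dagger Ry_j]=\operatorname{tr}R+\theta_{j-1}\operatorname{tr}R^3\le\operatorname{tr}R+\|R\|.$$

Convexity gives $\phi(v)\ge c_j-c_j^2(v-\sigma)$. So the conditional mean of $A\phi$ is at least $c_j-c_j^2(\operatorname{tr}R+\|R\|-\sigma)$. The unknown quantity $\operatorname{tr}R$ cancels, and

$$F_j-F_{j-1}\ge c_j+c_j^2\sigma-2c_j^2\theta_{j-1}^{-1/2}+M_j.$$

Here $M_j$ is $A\phi$ minus its conditional mean. These are martingale differences, and $\mathbb EM_j^2\le2\rho_j^2$ because $0\le\phi\le\rho_j$.

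We sum over $j$ and use $\sum_j(\theta_{j-1}-\theta_j)\theta_{j-1}^{-1/2}\le2\sqrt{\theta_0}$ to get

$$F_d\ge\sum_jc_j-a-4\sqrt{\theta_0}-\Big|\sum_jM_j\Big|.$$

Since $\theta_0\le\operatorname{tr}\rho^2$ and $4+\sqrt2<6$, the lemma follows. ∎

The second lemma supplies the dual solution. It replaces each phase $e^{i\theta_k}$ of Ref. [6] by a vector with $r$ components. The construction is a weighted block version of Gaussian bidiagonalization, and uses the conditioning technique of Ref. [19].

*Lemma 3.* Let $r=\lfloor\kappa^{-2/5}\rfloor$ and $D=\mathrm{diag}(b_i)$. One can realize $G$ jointly with an $n\times r$ standard Gaussian matrix $Y$ so that

$$r^{-1}\,\mathbb E\|GDY\|_F^2\le\mathcal E+C\varepsilon.$$

*Proof.* i) *The joint distribution.* Put $L=\lfloor\kappa^{-1/5}\rfloor$ and $m=rL$. Then $m\le n$ and $m\kappa\le\varepsilon$. Take independent standard Gaussians $h_1,\dots,h_{m+r}\in\mathbb C^n$, $g_1,\dots,g_m\in\mathbb C^d$ and $\Xi_0\in\mathbb C^{d\times n}$.

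Apply the Gram–Schmidt procedure to $Dh_1,\dots,Dh_m$ to obtain $v_1,\dots,v_m$, and to $Bg_1,\dots,Bg_m$ to obtain $u_1,\dots,u_m$. Define

$$P_j=I-\sum_{i\le j}v_iv_i^\dagger,\qquad Q_j=I-\sum_{i\le j}u_iu_i^\dagger,$$

$$\Xi_j=\sum_{i\le j}\big(Q_{i-1}g_iv_i^\dagger-u_ih_{i+r}^\dagger P_i\big)+Q_j\Xi_0P_j.$$

We claim that $\Xi_j$ has the same law as $\Xi_{j-1}$. Condition on $h_1,\dots,h_{j+r-1}$ and $g_1,\dots,g_{j-1}$. This fixes $v_j$, $P_j$, $Q_{j-1}$ and the first $j-1$ summands. The two terms of

$$Q_{j-1}\Xi_0P_{j-1}=Q_{j-1}(\Xi_0v_j)v_j^\dagger+Q_{j-1}\Xi_0P_j$$

are independent, so $\Xi_0v_j$ may be replaced by $g_j$. Now condition on $g_j$ too, which fixes $u_j$. The two terms of

$$Q_{j-1}\Xi_0P_j=u_j(u_j^\dagger\Xi_0)P_j+Q_j\Xi_0P_j$$

are independent, so $u_j^\dagger\Xi_0$ may be replaced by $-h_{j+r}^\dagger$. This proves the claim, and we may set $G=\rho^{1/2}\Xi_m$.

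For $1\le l\le L$ let $f_l=\sqrt{2/(L+1)}\,\sin\frac{\pi l}{L+1}$. Take the $k$th column of $Y$ to be $\sum_lf_lh_{k+(l-1)r}$. Different columns use different $h_j$, and $\sum f_l^2=1$, so $Y$ is standard Gaussian. Write one column as $\sum_jc_jh_j$, with $c_j=0$ for $j>m$. Then

$$\sum_jc_j^2=1,\qquad\sum_jc_jc_{j+r}=\cos\frac\pi{L+1}=1-O(\varepsilon). \tag{12}$$

It suffices to bound $\mathbb E\|Gz\|^2$ for $z=D\sum_jc_jh_j$. Since $P_mz=0$,

$$Gz=\sum_{j\le m}(\alpha_jw_j-\alpha_j'w_j'),$$

where

$$\alpha_j=v_j^\dagger z,\quad\alpha_j'=\beta^{-1}h_{j+r}^\dagger P_jz,\quad w_j=\rho^{1/2}Q_{j-1}g_j,\quad w_j'=\beta\rho^{1/2}u_j.$$

The coefficients depend only on the $h$'s, and the vectors only on the $g$'s. Replacing $g_j$ by $-g_j$ reverses the $j$th summand and leaves the others unchanged. Cross terms between summands therefore have mean zero, and

$$\mathbb E\|Gz\|^2=\sum_j\Big[\mathbb E|\alpha_j|^2\,\mathbb E\|w_j\|^2-2\operatorname{Re}\big(\mathbb E\bar\alpha_j\alpha_j'\;\mathbb Ew_j^\dagger w_j'\big)+\mathbb E|\alpha_j'|^2\,\mathbb E\|w_j'\|^2\Big]. \tag{13}$$

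ii) *The vectors.* Write $Q=Q_{j-1}$, so that $u_j=QBg_j/\|QBg_j\|$. Given $Q$, Eqs. (5) and (10) and $0<B<I$ show that $\|QBg_j\|^2$ has mean in $[\beta^2-m,\beta^2]$ and variance at most $\beta^2$. Hence $\beta-\|QBg_j\|$ has $L^2$ norm at most $m/\beta+1$. It follows that

$$\big\|w_j'-\rho^{1/2}QBg_j\big\|_{L^2}\le\sqrt{\Lambda\kappa}\,(m\sqrt\kappa+1)=O(\varepsilon).$$

The trace norm of $Q\rho Q-\rho$ is at most $2m\|\rho\|=O(\varepsilon)$. Thus, uniformly in $j$,

$$\mathbb E\|w_j\|^2\le1,\qquad\mathbb Ew_j^\dagger w_j'=\operatorname{tr}\rho B+O(\varepsilon),\qquad\mathbb E\|w_j'\|^2=\operatorname{tr}\rho B^2+O(\varepsilon). \tag{14}$$

iii) *The coefficients.* Put $T_j=\|P_{j-1}Dh_j\|$ and $\xi_j=\sum_{i>j}c_ih_i$. Then

$$\alpha_j=c_jT_j+v_j^\dagger D\xi_j,\qquad\alpha_j'=\beta^{-1}h_{j+r}^\dagger P_jD\xi_j.$$

Given $h_1,\dots,h_j$, their means are $c_jT_j$ and $c_{j+r}\operatorname{tr}(P_jD)/\beta$. Their variances are at most $\|Dv_j\|^2\le\kappa$ and $\|P_jD\|_F^2/\beta^2\le\kappa$, respectively. So the conditional variances and covariances contribute at most $m\kappa$ to each sum below.

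By (10), $\operatorname{tr}(P_jD)/\beta\in[1-m\kappa,1]$. Given $P_{j-1}$, the variable $T_j^2$ has mean in $[1-m\kappa,1]$ and variance at most $\sum b_i^4\le\kappa$. Hence $\|T_j-1\|_{L^2}=O(\varepsilon)$. Together with (12), these estimates give

$$\sum_j\mathbb E|\alpha_j|^2=\mathbb E\|z\|^2=1,\qquad\sum_j\mathbb E\bar\alpha_j\alpha_j'=1+O(\varepsilon),\qquad\sum_j\mathbb E|\alpha_j'|^2\le1+\varepsilon. \tag{15}$$

By the Cauchy–Schwarz inequality, also $\sum_j\mathbb E|\alpha_j\alpha_j'|\le2$. Substituting (14) and (15) into (13), we obtain

$$\mathbb E\|Gz\|^2\le1-2\operatorname{tr}\rho B+\operatorname{tr}\rho B^2+O(\varepsilon)=\mathcal E+O(\varepsilon).\qquad∎$$

### C. The optimum point

*Theorem 1 (Typical Solution).* For all $n<d$, all $\rho$ with $n\|\rho\|\le\Lambda$ and all priors, the point (9) has the following properties.

i) It gives the maximum success probability:

$$\mathbb E\,|\bar p_{opt}-\bar p^*|\le CN\kappa^{2/5}.$$

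ii) It gives the individual success probabilities:

$$\mathbb E\sum_i\gamma_i(p_i^{opt}-p_i^*)^2\le CN\kappa^{2/5}.$$

iii) The GEPM with weights $1-1/x_i$, which is exactly unambiguous, is nearly optimum:

$$\mathbb E\,(\bar p_{opt}-\bar p_{GEPM})\le CN\kappa^{2/5}.$$

*Proof.* First we bound $\bar p_{opt}$ from below. Apply Lemma 2 to $\Gamma^*=\mathrm{diag}(p_i^*)$ with $a=t$. Then $\sigma=\sum x_i/t=s$, and the deterministic part of the bound is zero. Apply it again to $\Gamma^*/2$ with $a=t/2$. Now $\sigma=2s$, and the deterministic part is

$$\tfrac12\operatorname{tr}\rho(I+s\rho)^{-1}(I+2s\rho)^{-1}\ge\mathcal E/4.$$

Let $\eta$ be the larger of the two errors, so that $\|\eta\|_{L^2}\le C\sqrt\kappa$. Concavity of $\lambda_{\min}$ gives

$$\lambda_{\min}\big(W-(1-\delta)\Gamma^*\big)\ge\delta\mathcal E/2-\eta\qquad(0\le\delta\le1/2). \tag{16}$$

Choose $\delta=2\eta/\mathcal E$ if this is at most $1/2$, and $\delta=1$ otherwise. In both cases $W\ge(1-\delta)\Gamma^*$, and $\delta\bar p^*\le4N\eta$ by (11). By (4), the point $(1-\delta)\boldsymbol p^*/(1+\omega)$ is feasible. Since $\bar p^*\le1$,

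$$\bar p_{opt}\ge\bar p_{GEPM}\ge\bar p^*-4N\eta-\omega. \tag{17}$$

Next we turn the matrix of Lemma 3 into a dual solution. By (16), $H=W-\Gamma^*+\eta I$ is positive semidefinite. Its norm is at most $\|W\|+\eta$, which is bounded in $L^2$ by (7).

The $i$th row of $V_0=DY/\sqrt r$ has norm $b_i\chi_i$, where $\chi_i^2$ is an average of $r$ independent exponential variables of mean 1. Lemma 3 and Eq. (11) give

$$\mathbb E\operatorname{tr}V_0^\dagger HV_0=\mathbb E\|GV_0\|_F^2-\mathcal E+\mathbb E\big[\eta\|V_0\|_F^2\big]\le C\varepsilon.$$

Let $V$ be $V_0$ with each row rescaled to norm exactly $b_i$. We have $|\chi_i-1|\le|\chi_i^2-1|$ and $\mathbb E(\chi_i^2-1)^4\le9/r^2$. So $\|V-V_0\|_F^2$ has $L^2$ norm at most $3/r\le6\varepsilon$. Because $H\ge0$,

$$\Delta:=\operatorname{tr}V^\dagger HV\le2\operatorname{tr}V_0^\dagger HV_0+2\|H\|\,\|V-V_0\|_F^2,\qquad\text{hence}\quad\mathbb E\Delta\le C\varepsilon. \tag{18}$$

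Now we bound $\bar p_{opt}$ from above. Let $H'=W-\mathrm{diag}(\ell_ip_i^{opt})$ and $\Delta'=\operatorname{tr}V^\dagger H'V$. By (4), $H'\ge0$ and $\Delta'\ge0$. The difference

$$H-H'=\mathrm{diag}(\ell_ip_i^{opt}-p_i^*+\eta) \tag{19}$$

is diagonal. Using $b_i^2\ge\gamma_i/N$, $0\le p_i^{opt}\le1$ and (11), we get

$$\Delta-\Delta'=\sum_ib_i^2(\ell_ip_i^{opt}-p_i^*+\eta)\ge\frac{\bar p_{opt}-\bar p^*}N-\omega. \tag{20}$$

Thus $\bar p_{opt}\le\bar p^*+N(\Delta+\omega)$. Together with (6), (17) and (18), this proves i) and iii).

Finally we prove ii). Equations (17) and (20) give $\Delta'\le\Delta+4\eta+2\omega$, so $\mathbb E\Delta'\le C\varepsilon$. Positivity gives $\|HV\|_F^2\le\|H\|\Delta$ and $\|H'V\|_F^2\le\|W\|\Delta'$. By (19),

$$\sum_ib_i^2(\ell_ip_i^{opt}-p_i^*+\eta)^2=\|(H-H')V\|_F^2\le2(\|W\|+\eta)(\Delta+\Delta').$$

By (7) and Chebyshev's inequality, $\|W\|+\eta\le C$ outside an event of probability $O(\kappa)$. Outside that event,

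$$\sum_ib_i^2(p_i^{opt}-p_i^*)^2\le C(\Delta+\Delta')+3\eta^2+3\omega^2.$$

The left side never exceeds 1, so its mean is $O(\varepsilon)$. Since $\gamma_i\le Nb_i^2$, ii) follows. ∎

*Remark 1.* The factor $N$ equals 1 whenever all $p_i^*>0$. Also $N\le(1-n\operatorname{tr}\rho^2)^{-1}$ for all priors when $n\operatorname{tr}\rho^2<1$. To see this, note that $B/\operatorname{tr}B$ is majorized by $\rho$, so (8) gives $\|\boldsymbol x\|^2\ge1/\operatorname{tr}\rho^2$. Then $1/N=\nu^2/\|\boldsymbol x\|^2\ge1-n/\|\boldsymbol x\|^2$.

*Remark 2.* For equal priors $\boldsymbol p^*$ is constant, and the leading order of i) is the analogue of the results of Refs. [13,14]. Row normalization is also used there. The exponent $2/5$ comes from the balance anticipated in Ref. [15], and agrees with the exact order proved in Ref. [14] for real invariant costs and equal weights. We do not prove a matching lower bound for our ensemble.

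The resulting method has three steps.

*Step I.* Solve (8) for $s$ and $\nu$.

*Step II.* Give up identifying the states with $\gamma_i\le\nu^{-2}$. This threshold replaces the search through the boundary faces in Ref. [6].

*Step III.* Give every other state the weight $1-1/(\nu\sqrt{\gamma_i})$ and perform the GEPM.

## IV. CLOSED FORM FOR UNIFORMLY RANDOM STATES

### A. Formula

*Theorem 2 (Haar States).* Let $n<d$ states be independent and Haar distributed in $\mathbb C^d$. Order the priors as $\gamma_1\ge\dots\ge\gamma_n$ and put $S_k=\sum_{i\le k}\gamma_i$. Let $k$ be the largest index with $(d-n+k)\gamma_k\ge S_k$. Then

$$\bar p^*=\frac1d\Big(\sqrt{(d-n+k)S_k}-\sum_{i\le k}\sqrt{\gamma_i}\Big)^2, \tag{21}$$

and, with an absolute constant $C$,

$$\mathbb E|\bar p_{opt}-\bar p^*|\le C\min\Big\{\frac d{d-n+1}\,\gamma_1^{2/5},\ \gamma_1^{1/5}\Big\}. \tag{22}$$

If all $\gamma_i\ge1/d$, then $N=1$ and

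$$\bar p^*=\Big(1-\sum_i\sqrt{\frac{\gamma_i}d}\Big)^2,\qquad p_i^*=\sqrt{\bar p^*}\,\Big(1-\frac1{\sqrt{d\gamma_i}}\Big). \tag{23}$$

*Proof.* Here $B=(1-t)I$, so (8) reduces to $\sum x_i^2=d$ and $t=1-\sum x_i/d$. Take $\nu^2=(d-n+k)/S_k$. The definition of $k$ gives $\nu^2\gamma_i\ge1$ for $i\le k$ and $\nu^2\gamma_i<1$ for $i>k$. Hence $\sum x_i^2=d$, and this $\nu$ is the solution. Then $N=d/\nu^2$ and $\bar p^*=Nt^2$, which give (21) and (23).

Put $\zeta=(d-n+1)/d$. Since $N\le1/\zeta$, Theorem 1 gives the first bound in (22). By (2), $p_i$ is at most the squared distance of $|\psi_i\rangle$ from the span of the other states, and this has mean $\zeta$. Also $\bar p^*\le t\le\zeta$. The error is therefore at most $\min(C\varepsilon/\zeta,2\zeta)\le\sqrt{2C\varepsilon}$. ∎

In (23) the success probability depends on the priors only through their Rényi entropy of order $1/2$.

### B. Example

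Let $d$ be a multiple of 16 and $n=d/2$. Give $d/16$ states the prior $9/d$, and the other $7d/16$ states the prior $1/d$. Then $\sum_i\sqrt{\gamma_i/d}=5/8$, so as $d\to\infty$,

$$\bar p_{opt}\to9/64\approx0.141$$

in probability. Equation (23) gives $p_i^*=1/4$ for the likely states and $p_i^*=0$ for the rest. The EPM attains only $\lambda_{\min}(X)\to(1-1/\sqrt2)^2\approx0.086$ [20]. The asymptotically optimum strategy thus abandons seven eighths of the states and improves on the eigenvalue bound by about 64%.

## V. SINGULAR OPTIMA AND THE PHASE FORMULA

Theorems 3–5 of Ref. [6] describe non-singular optima. We now check, in the simplest ensemble, that typical optima are singular and that (1) does not yield their value. Much finer rank results for real invariant ensembles are in Ref. [14].

*Theorem 3 (Typical Singularity).* Take Haar states with equal priors, and let $n/d\to\alpha\in(0,1)$. For each fixed $r\ge1$, with probability tending to one, $\dim\ker(X-\Gamma^{opt})>r$. Moreover, with probability tending to one, the right side of (1) exceeds $\bar p_{opt}$ by at least a constant $c(\alpha)>0$.

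*Proof.* By Theorem 2, $\bar p_{opt}\to\lambda_-=(1-\sqrt\alpha)^2$ in probability. Call an $n\times r$ matrix $V$ *admissible* if all its rows have norm at least $n^{-1/2}$. We show that, with probability tending to one, every admissible $V$ satisfies

$$\operatorname{tr}V^\dagger XV\ge\lambda_-+c(r,\alpha),\qquad c(r,\alpha)>0. \tag{24}$$

This suffices. It excludes minimizers of rank at most $r$ in (3), and for $r=1$ it bounds the right side of (1).

We have $\|X-W\|\to0$ by (6) and (7), and $\lambda_{\min}(W)\to\lambda_-$ [20]. So we may assume $\|V\|_F^2\le2$ and replace $X$ by $W$.

Let $k=\lceil\delta n\rceil$ for a small constant $\delta$. By unitary invariance, the span of the $k$ lowest eigenvectors of $W$ can be realized as the range of $K$, where $\sqrt nK$ is an $n\times k$ standard Gaussian matrix. With probability tending to one, the singular values of $K$ lie in $[1/2,2]$. The projection of $V$ onto this span is then $KM$ with $\|M\|_F\le3$.

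Let $q>0$ be the probability that a standard Gaussian vector in $\mathbb C^r$ has norm at most $1/6$. For fixed $M$, the rows of $KM$ are independent, and each has norm at most $\frac12n^{-1/2}$ with probability at least $q$. By Chernoff's bound there are at least $qn/2$ such rows, except with probability $e^{-qn/8}$. In that case $\|V-KM\|_F^2\ge q/8$ for every admissible $V$.

The ball $\|M\|_F\le3$ has a $\sqrt q/16$-net with at most $(1+96/\sqrt q)^{2kr}$ points. This is at most $e^{qn/16}$ for small $\delta$ and large $n$. A union bound gives $\|V-KM\|_F\ge\sqrt q/5$ for all $M$ in the ball and all admissible $V$. Writing $\lambda_1\le\lambda_2\le\cdots$ for the eigenvalues of $W$, and using $\|V\|_F\ge1$,

$$\operatorname{tr}V^\dagger WV\ge\lambda_1+(\lambda_{k+1}-\lambda_1)\,q/25.$$

The eigenvalue $\lambda_{k+1}$ converges to the $\delta$-quantile of the Marchenko–Pastur law, which exceeds $\lambda_-$ [20]. This proves (24). ∎

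*Remark 3.* Reference [7] asks whether an interior singular optimum always saturates (1). Four states show that it need not. Let $S$ be the Gram matrix of four qubit states $|\varphi_i\rangle$ whose Bloch vectors form a regular tetrahedron. Its eigenvalues are $2,2,0,0$. Take $X=(3I-S)/2$ and equal priors. The point $p_i=1/2$ is feasible and singular, and $Z=S/4$ in (3) shows that it is optimum.

Equality in (1) would require a nonzero vector in the range of $S$ with entries of equal modulus. That would be a pure qubit state equidistant from all four $|\varphi_i\rangle$, which does not exist. The example rests on the known rank-two extreme points of the $4\times4$ complex correlation matrices [21]; see also Ref. [22] for a related phenomenon.

## VI. UNAMBIGUOUS DISCRIMINATION OF THREE PURE STATES

One may ask for an exact formula, valid for every set of states, in place of Theorem 1. Chefles doubted that one exists [3]. Pang and Wu reduced the three-state problem to a sextic equation [6], which by itself does not exclude a solution in radicals. We exclude it by a Galois argument, of a kind used for a different optimization problem in Ref. [23].

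*Theorem 4 (No Solution in Radicals).* Let $\tau=1/100$. For three equiprobable states with

$$\langle\psi_1|\psi_2\rangle=\tau,\qquad\langle\psi_2|\psi_3\rangle=\sqrt2\,\tau,\qquad\langle\psi_3|\psi_1\rangle=(-\sqrt2+i)\tau,$$

the number $\bar p_{opt}$ cannot be expressed by radicals over $\mathbb Q$.

*Proof.* Gershgorin's theorem gives $\lambda_{\min}(X)>0.96$. Such states therefore exist, and $\bar p_{opt}>2/3$ forces all $p_i^{opt}>0$. The product of the three overlaps is not real, so $X-\Gamma^{opt}$ has rank at least two. The optimum is thus interior and non-singular.

By Theorem 3 of Ref. [6], $\det(X-\Gamma^{opt})=0$, and the principal $2\times2$ minors are a positive multiple of the priors. With $q_i=(1-p_i^{opt})/\tau$, this means that for some $\mu>0$,

$$q_1q_2=\mu+1,\quad q_2q_3=\mu+2,\quad q_1q_3=\mu+3,\quad q_1q_2q_3-2q_1-3q_2-q_3=4.$$

Put $w=q_1q_2q_3$ and $g(\mu)=(\mu+1)(\mu+2)(\mu+3)=w^2$. Multiplying the last equation by $w$ gives $\mu^3-11\mu-12=4w$. Hence $\mu$ is a root of

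$$f(\mu)=(\mu^3-11\mu-12)^2-16g(\mu)=\mu^6-22\mu^4-40\mu^3+25\mu^2+88\mu+48.$$

Modulo 3,

$$f\equiv\mu\,(\mu^5+2\mu^3+2\mu^2+\mu+1).$$

The quintic takes the values $1,1,2$ at $0,1,2$. Its remainders modulo the three monic irreducible quadratics $\mu^2+1$, $\mu^2+\mu+2$ and $\mu^2+2\mu+2$ are $2$, $2\mu+1$ and $2$. So it is irreducible over $\mathbb F_3$.

If $f$ were reducible over $\mathbb Q$, it would therefore have an integer root divisible by 3. But $f(0)=48$, $f(3)=-1596$, and $f>0$ for $\mu\le-3$ and for $\mu\ge6$. Thus $f$ is irreducible.

Its Galois group is transitive, and contains a 5-cycle by Dedekind's theorem. It is therefore doubly transitive. A solvable doubly transitive group has prime-power degree, and 6 is not a prime power. So $\mu$ is not expressible by radicals.

Finally, $y=q_1+q_2+q_3=3(1-\bar p_{opt})/\tau$ satisfies $wy=g'(\mu)$. Hence $\mu$ solves the quartic equation $g'(\mu)^2=y^2g(\mu)$. An expression for $\bar p_{opt}$ in radicals would give one for $\mu$, a contradiction. ∎

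Adding states orthogonal to all the others extends the conclusion to every $n\ge3$.

## VII. CONCLUSION

We have determined the optimum unambiguous discrimination of typical pure states with unequal priors. The two equations (8) take the place of the coupled equations, boundary search and unknown phases of Ref. [6], and they remain valid at singular optima. They give the optimum value, the optimum point and a nearly optimum measurement, and for Haar states they have the closed-form solution (21). We have also shown that the phase formula can fail by a constant for typical states, and that no exact formula in radicals exists beyond two states.

Theorems 1 and 2 are statements about random states, and they are informative when the largest prior is small. Extending them to non-Gaussian ensembles, and to priors dominated by a few states, remains open.
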